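\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\def\R{\mathbb{R}}
\def\pa{\partial}
\def\eps{\varepsilon}
\def\A{\mathcal{A}}
\def\argsinh{\operatorname{argsinh}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Travelling waves for buoyancy-driven fractures:\\
existence, uniqueness and the limit of large toughness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the classical model of a magma dike, in which a crack filled with a
buoyant viscous fluid rises steadily through elastic rock. Its solutions have
so far been known through numerical and formal computations. We prove that
there is exactly one travelling wave for every flux and every toughness
$K\ge0$. We then determine its shape as $K\to\infty$, with a relative error
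that tends to zero uniformly along the crack. As predicted by Roper and
Lister, a head of width $K^{4/3}$ is joined to the tail by a neck of width
$K^{-4/15}$. The neck has a unique limiting profile.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The model}

The opening $u(t,z)$ of a vertical crack filled with a buoyant fluid obeys the
non-local degenerate equation
\begin{equation}\label{eq:model}
\pa_t u+\pa_z\big(u^n(1-\pa_z\Lambda u)\big)=0\quad\text{in }\{u>0\},
\qquad \Lambda=(-\Delta)^{1/2}.
\end{equation}
Here $z$ is the height, and $n=3$ for a Newtonian fluid. No fluid crosses the
tip $z_0(t)$ of the crack, and the rock breaks there according to
\begin{equation}\label{eq:tip}
u(t,z)=K_0\sqrt{z_0-z}+o(\sqrt{z_0-z})\quad\text{as }z\to z_0^-,
\end{equation}
where $K_0\ge0$ is the toughness. This is the basic model for the transport of
magma through the lithosphere; see \cite{LK,RTBK}.

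A dike fed at a constant rate is described by a travelling wave. Spence, Sharp
and Turcotte \cite{SST} posed this problem in 1987. Their computations
suggested that the toughness selects the width and the speed of the dike.
Lister \cite{L} then found numerically a family of waves in which flux and
toughness are independent. For large toughness, Roper and Lister \cite{RL}
identified three regions by matched asymptotics: a head shaped like the static
crack of Weertman \cite{W}, a thin tail, and a still thinner neck between them.

The rigorous theory concerns the equation without buoyancy. Weak solutions were
constructed by Imbert and Mellet \cite{IM11}, and we refer to \cite{DLST,ST} for
recent results on existence and finite speed of propagation. Self-similar
solutions satisfying \eqref{eq:tip} were obtained in \cite{IM15} for
$1\le n<4$. Their uniqueness for $n=1$ and zero toughness is studied in
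\cite{SV,DV}. We know of no proof that a buoyant travelling wave exists, or that
it is unique, for any value of the toughness, and of no justification of the
asymptotics of \cite{RL}. These three questions are settled below.

\subsection{Main results}

Write a given speed $c>0$ as $c=h^{n-1}$, and look for
\[
u(t,z)=h\,U\big((ct-z)/\sqrt h\,\big).
\]
We set $\A=\pa_x\Lambda$ and $K=K_0h^{-3/4}$. Integrating \eqref{eq:model} once
from the tip gives
\begin{equation}\label{eq:P}
\begin{cases}
\A U=U^{1-n}-1,\quad U>0 &\text{in }(0,\infty),\\
U=0&\text{in }(-\infty,0],\\
U(x)=K\sqrt x+o(\sqrt x)&\text{as }x\to0^+ .
\end{cases}
\end{equation}
By a solution we mean a bounded continuous function on $\R$ for which the first
line holds in the sense of distributions. No limit at $+\infty$ is prescribed.
We write $a\asymp b$ when $a/b$ lies between two positive constants.

\begin{theorem}\label{thm:1}
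Let $K\ge0$.
\begin{enumerate}
\item[\upshape(i)] If $2<n<4$, then \eqref{eq:P} has exactly one solution
$U_K$. It is smooth in $(0,\infty)$ and satisfies
\begin{equation}\label{eq:near}
U_K(x)-K\sqrt x\asymp
\begin{cases}x^{2/n}&\text{if }K=0,\\ x^{(5-n)/2}&\text{if }K>0,\end{cases}
\qquad\text{as }x\to0^+,
\end{equation}
\begin{equation}\label{eq:far}
U_K(x)=1+\frac{1+o(1)}{(n-1)\pi x^2}\qquad\text{as }x\to+\infty .
\end{equation}
\item[\upshape(ii)] If $n\ge4$, then \eqref{eq:P} has no solution.
\end{enumerate}
\end{theorem}

To describe $U_K$ for large $K$, we need the continuous function
\[
\omega(y)=\sqrt y\quad(0<y\le1),\qquad
\omega(y)=\Big(\frac{3y^{3/2}}{8y^2-4y-1}\Big)^{1/2}\quad(y\ge1).
\]

\begin{theorem}\label{thm:2}
Let $n=3$.
\begin{enumerate}
\item[\upshape(i)] There is exactly one positive continuous function $N$ on
$\R$ such that
\begin{equation}\label{eq:neck}
\begin{cases}
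\A N=N^{-2}&\text{in }\R,\\
N(\xi)=\frac12|\xi|^{3/2}+O(|\xi|^{1/4})&\text{as }\xi\to-\infty,\\
N(\xi)\sim\sqrt{8/3}\;\xi^{1/4}&\text{as }\xi\to+\infty .
\end{cases}
\end{equation}
\item[\upshape(ii)] With $L=(2K)^{2/3}$,
\begin{equation}\label{eq:composite}
\lim_{K\to\infty}\ \sup_{x>0}\left|
\frac{U_K(x)}{L^{-2/5}\,\omega(x/L)\,N\big(L^{3/5}(x-L)\big)}-1\right|=0 .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
1. By \eqref{eq:far}, the wave has width $h$ and carries the flux $h^n$ far from
the tip. Thus flux and toughness can be prescribed independently, as found in
\cite{L}. Also, $U_K$ is never monotone.

2. Formula \eqref{eq:composite} contains the three regions of \cite{RL}. The
head has length $L$, the neck has length of order $K^{-2/5}$, and
\[
\max U_K\sim\frac{3\sqrt3}{32}(2K)^{4/3},\qquad
\min_{x\ge L/2}U_K\sim(\min N)\,(2K)^{-4/15}.
\]

3. We do not treat the exponents $n\le2$, nor the dynamical stability of the
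waves.
\end{remark}

Section \ref{sec:prelim} collects two estimates for $\A$ and explains the
strategy. Section \ref{sec:green} constructs the Green function on which the
proofs rest. The two theorems are proved in Sections \ref{sec:one} and
\ref{sec:two}.

\subsection{Derivation of the model}

We summarize the derivation from \cite{L,LK}. Mass conservation reads
$\pa_tu+\pa_zq=0$. In the lubrication approximation, $q$ is proportional to
$u^3\mathcal G$, where $\mathcal G$ is the buoyancy force minus the gradient of
the elastic pressure. In plane strain this pressure is a multiple of
$\Lambda u$. Suitable units give \eqref{eq:model} with $n=3$.

Other flow laws lead to the same profile equation. For a power-law fluid of
index $\nu$, one has $q\propto u^{2+1/\nu}\mathcal G^{1/\nu}$, and $q=cu$ gives
\eqref{eq:P} with $n=2+\nu$. The turbulent laws
$q\propto u^{12/7}\mathcal G^{4/7}$ and $q\propto u^{5/3}\mathcal G^{1/2}$ give
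$n=9/4$ and $n=7/3$.

\section{Preliminary}\label{sec:prelim}

\subsection{Two estimates for the operator $\A$}

Throughout the paper,
\[
m=n-1,\qquad J(t)=\min(|t|,t^2),\qquad
\|v\|_*=\int_\R\frac{|v(x)|}{(1+|x|)^3}\,dx .
\]
We fix $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$,
and put $\chi_R=\chi(\cdot/R)$.

We have $\A=H\pa_x^2$, where $H$ is the Hilbert transform. The symbol of $\A$ is
$i\xi|\xi|$, and its kernel off the diagonal is $\frac2\pi(x-y)^{-3}$. If
$\|v\|_*<\infty$, the distribution $\A v$ is defined by
$\langle\A v,\varphi\rangle=-\int v\,\A\varphi$. We recall that
$\Lambda\sqrt{x_+}=0$ in $(0,\infty)$. The next two lemmas are proved in the
Appendix.

\begin{lemma}[Interior estimates]\label{lem:int}
Let $\|v\|_*\le M$ and $\A v=f$ in $(-2,2)$, with $f\in L^1_{loc}(-2,2)$.
\begin{enumerate}
\item[\upshape(a)] If $f\in H^k_{loc}$ with $k\ge0$, then
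$v\in H^{k+2}_{loc}(-2,2)$.
\item[\upshape(b)] If $f\ge-M$, then
$\|f\|_{L^1(-1,1)}+\|v\|_{C^\gamma([-1,1])}\le C_\gamma M$ for $0<\gamma<1$.
\item[\upshape(c)] If $f\ge\max(v,\sigma)^{-m}-M$ with $m>1$ and $\sigma\ge0$,
then $\max(v(0),\sigma)\ge c(m,M)>0$.
\end{enumerate}
\end{lemma}

By (a), solutions of \eqref{eq:P} and \eqref{eq:neck} are smooth where they are
positive.

\begin{lemma}[Localized skew-symmetry]\label{lem:skew}
Let $\Omega$ be $\R$ or $(0,\infty)$. Let $v\in H^1_{loc}(\R)$ vanish outside
$\Omega$ and satisfy $|v|\le M(1+|x|)^\theta$, where $0\le\theta<\frac12$.
Assume that $\A v\in L^1_{loc}(\Omega)$ and that $v\A v$ is integrable on
bounded subsets of $\Omega$. Then for $R\ge1$,
\[
\Big|\int_\Omega\chi_R\,v\,\A v\Big|\le
CR^{2\theta-1}+CR^{\frac{6\theta-1}4}\,\|\A v\|_{L^2(R<|x|<2R)}^{1/2},
\qquad C=C(M,\theta).
\]
\end{lemma}

\subsection{General strategy}

The starting point is the idea of Imbert and Mellet \cite{IM15}. They invert
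$\A$ on an interval with a Green function normalized so that the square root
term at the tips vanishes. This kernel has a sign and is monotone, which yields
a lower bound at the tip and makes a fixed point argument possible. They credit
the general scheme to Ferreira and Bernis \cite{FB}.

In \cite{IM15} the profiles are even, compactly supported and decreasing away
from the centre. The dike has none of these properties, and the right hand side
of \eqref{eq:P} changes sign. We therefore normalize the Green function at one
tip only. It remains positive, it keeps enough monotonicity near that tip, and
its symmetric part has rank one. The last fact gives a global estimate, as in
the theory of monotone Hammerstein equations \cite{BB}. Both this fact and Lemma
\ref{lem:skew} are forms of the translation identity known as the $J$-integral
\cite{Rice}; see also \cite{RS}.

For large $K$, the same Green function controls the head pointwise in terms of
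a relative energy. This allows us to bound that energy at exactly the scale of
the neck.

\section{Properties of the Green function}\label{sec:green}

\subsection{Green function for $\Lambda$}

For $x,y\in(0,1)$, let
\[
\rho(x)=\sqrt{x(1-x)},\qquad
G(x,y)=\frac1\pi\argsinh\frac{2\rho(x)\rho(y)}{|x-y|},
\]
both extended by zero. We use the following classical facts, transported from
$(-1,1)$ to $(0,1)$; see \cite{BGR,Bu} and \cite[Section 3]{IM15}.

\begin{lemma}\label{lem:G}
In $(0,1)$ we have $\Lambda G(\cdot,y)=\delta_y$, $\Lambda\rho=1$ and
$(x-y)\pa_yG=\rho(x)/(\pi\rho(y))$. If $v$ is bounded and continuous, $v=0$ in
$(-\infty,0]$ and $\Lambda v=0$ in $(0,1)$, then
\[
v(x)=\frac{\rho(x)}\pi\int_1^\infty\frac{v(y)\,dy}{\sqrt{y(y-1)}\,(y-x)},
\qquad 0<x<1 .
\]
\end{lemma}

\subsection{Green function for $\A$}

For $x,z\in(0,1)$ and $y>1$, define
\begin{equation}\label{eq:g}
g(x,z)=(x-z)G(x,z)+\frac2\pi\rho(x)\rho(z),\qquad
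k(x,y)=\frac{x\rho(x)}{\pi y^{3/2}\sqrt{y-1}\,(y-x)} .
\end{equation}
The kernel of \cite{IM15} is, up to sign and scaling, the part of $g$ that is
odd under $z\mapsto1-z$.

\begin{proposition}[Properties of $g$]\label{prop:g}
The function $g$, extended by zero, is continuous, and
$\A g(\cdot,z)=\delta_z$ in $(0,1)$. The quotient $g(x,z)/\rho(x)$ is increasing
in $x$. Moreover,
\begin{gather}
g(x,z)+g(z,x)=\frac4\pi\rho(x)\rho(z),\label{eq:rank}\\
0<g(x,z)\le\frac4\pi\rho(x)\rho(z)\min\Big(1,\frac{x(1-z)}{z(1-x)}\Big),
\label{eq:up}\\
g(x,z)\ge\frac2\pi\rho(x)\rho(z)\quad\text{if }z\le x,\label{eq:low}\\
\pa_xg(x,z)=G(x,z)-\frac{2x\rho(z)}{\pi\rho(x)} .\label{eq:der}
\end{gather}
\end{proposition}

\begin{proof}
Integration by parts and Lemma \ref{lem:G} give
\[
\int_z^1G(x,y)\,dy=(x-z)G(x,z)+\frac{\rho(x)}\pi\int_z^1\frac{dy}{\rho(y)} .
\]
Hence $\Lambda g(\cdot,z)-\mathbf 1_{(z,1)}$ is constant in $(0,1)$, which gives
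the equation. Continuity, \eqref{eq:rank} and \eqref{eq:low} follow from
\eqref{eq:g}, and \eqref{eq:der} follows from Lemma \ref{lem:G} and the symmetry
of $G$. Next, with $\tau^2=\frac{x(1-z)}{z(1-x)}$, we have
\[
g(x,z)=\frac2\pi\rho(x)\rho(z)\Gamma(\tau),\qquad
\Gamma(\tau)=1+\frac{\tau^2-1}{2\tau}\ln\frac{1+\tau}{|1-\tau|}.
\]
Here $\Gamma(\tau)+\Gamma(1/\tau)=2$, and for $\tau\le1$,
\[
\Gamma(\tau)=\sum_{j\ge1}\Big(\frac1{2j-1}-\frac1{2j+1}\Big)\tau^{2j}\le\tau^2 .
\]
Thus $\Gamma$ increases from $0$ to $2$. This proves \eqref{eq:up} and the
monotonicity.
\end{proof}

\subsection{Application: the linear problem}

\begin{proposition}\label{prop:rep}
Let $v$ be bounded and continuous, with $v=0$ in $(-\infty,0]$. Assume that
$\A v=f$ in $(0,1)$ and $\int_0^1\rho|f|<\infty$. Then
$\kappa=\lim_{x\to0^+}v(x)/\sqrt x$ exists, and
\begin{equation}\label{eq:rep}
v(x)=\kappa\rho(x)+\int_0^1g(x,z)f(z)\,dz+\int_1^\infty k(x,y)v(y)\,dy,
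\qquad0<x<1 .
\end{equation}
If $|f(z)|\le z^{\alpha-2}$ with $\frac12<\alpha<\frac32$, then
$v_1=\int_0^1g(\cdot,z)f(z)\,dz$ satisfies
\begin{equation}\label{eq:lin}
|v_1(x)|+x|v_1'(x)|\le C_\alpha x^\alpha,\qquad 0<x\le\tfrac12 .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:up}, dominated convergence and Fubini's theorem, $v_1$ is
continuous, $v_1=o(\sqrt x)$, and $\A v_1=f$ in $(0,1)$. Hence
$\Lambda(v-v_1-c\rho)=0$ there for some constant $c$, and Lemma \ref{lem:G}
applies. The Poisson kernel in that lemma equals
$k(x,y)+\rho(x)/(\pi y^{3/2}\sqrt{y-1})$. This gives \eqref{eq:rep} for some
$\kappa$. Its last term is $O(x^{3/2})$, which identifies $\kappa$.

For $x\le\frac12$, \eqref{eq:up} and \eqref{eq:der} give
\begin{equation}\label{eq:gtip}
g\le C\sqrt{xz}\min(1,x/z),\qquad
|\pa_xg|\le\argsinh\frac{2\sqrt{xz}}{|x-z|}+C\sqrt{xz}.
\end{equation}
The substitution $z=xs$ yields \eqref{eq:lin}. The resulting integrals converge
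at $s=0$ since $\alpha>\frac12$, and at $s=\infty$ since $\alpha<\frac32$. The
last term in \eqref{eq:gtip} contributes only $O(\sqrt x)$ to $v_1'$.
\end{proof}

\section{Existence and uniqueness: Proof of Theorem \ref{thm:1}}\label{sec:one}

\subsection{Local estimates}

\begin{lemma}\label{lem:L1}
For any $n>2$, a solution of \eqref{eq:P} satisfies
$\int_0^1\sqrt x\,U^{-m}dx<\infty$.
\end{lemma}

\begin{proof}
Let $\zeta_r=r^{-1}\zeta(\cdot/r)$, where $\zeta\in C_c^\infty(1,2)$ is a
probability density and $r<1$. Put $\varphi_r=(\chi\sqrt{x_+})*\zeta_r$, which
belongs to $C_c^\infty(0,\infty)$. The function $\A(\sqrt{x_+}*\zeta_r)$
vanishes for $x>2r$, and it is $O(r^{-3/2})$ on $(0,2r)$ by scaling. Since
$(1-\chi)\sqrt{x_+}$ is smooth and $\varphi_r$ is supported in $[0,4]$, we get
\[
|\A\varphi_r(x)|\le Cr^{-3/2}\mathbf 1_{(0,2r)}(x)+C(1+x)^{-3},\qquad x>0 .
\]
As $U\le C\min(\sqrt x,1)$, the integral
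$\int(U^{-m}-1)\varphi_r=-\int U\A\varphi_r$ is bounded as $r\to0$. We conclude
by Fatou's lemma.
\end{proof}

Since $U\le C\sqrt x$, the lemma forces $m<3$. This proves Theorem
\ref{thm:1}(ii). From now on $1<m<3$, and $\beta=2/n\in(\frac12,1)$.

\begin{lemma}[Positivity and behavior at the tip]\label{lem:loc}
Let $0\le\sigma\le1$ and $4\le\ell\le\infty$. Let $U$ be bounded and continuous,
with $U=0$ in $(-\infty,0]$ and $U=K\sqrt x+o(\sqrt x)$. Assume that
\[
\widehat U:=\max(U,\sigma)>0,\qquad \A U=\widehat U^{-m}-1\qquad\text{in }(0,\ell),
\]
and that $K+\sup_a\int_a^{a+1}|U|\le M$. Then, for $0<r<1$,
\begin{gather}
\|U\|_{C^{1/2}([r,\ell-1))}\le C_r,\qquad
\widehat U\ge C_r^{-1}\ \text{ in }[r,\ell-1),\label{eq:inside}\\
\widehat U\ge C^{-1}x^\beta,\qquad
|U-K\sqrt x|+x|(U-K\sqrt x)'|\le Cx^\beta\qquad\text{in }(0,\tfrac12].
\label{eq:attip}
\end{gather}
The constants depend only on $m$, $M$ and, where indicated, $r$.
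\end{lemma}

\begin{proof}
Estimate \eqref{eq:inside} is Lemma \ref{lem:int}, translated and rescaled.
Formula \eqref{eq:rep} applies to $U$; when $\sigma=0$, this follows from the
proof of Lemma \ref{lem:L1}. Set
\[
Q(x)=K\rho(x)+\int_0^1g(x,z)\widehat U(z)^{-m}dz .
\]
By \eqref{eq:rep}, \eqref{eq:gtip} and \eqref{eq:inside},
\begin{equation}\label{eq:Q}
|U-Q|\le C_1x^{3/2}\quad\text{in }(0,\tfrac12].
\end{equation}
By Proposition \ref{prop:g}, the function $B=\max(Q+C_1x^{3/2},\sigma)$ is
non-decreasing on $(0,\frac12]$. It satisfies
$\widehat U\le B\le\widehat U+2C_1x^{3/2}$. We can now use the non-degeneracy
argument of \cite{IM15} on $B$. From \eqref{eq:low},
\[
B(x)\ge Q(x)\ge\frac2\pi\rho(x)B(x)^{-m}\int_0^x\rho\ \ge\ c\,x^2B(x)^{-m}.
\]
Thus $B\ge cx^\beta$. As $\beta<\frac32$, we obtain $\widehat U\ge cx^\beta$
near $0$, and then on $(0,1]$ by \eqref{eq:inside}. Since $m\beta=2-\beta$, it
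follows that $|\A U|\le Cx^{\beta-2}$ in $(0,1)$. The second bound in
\eqref{eq:attip} now follows from \eqref{eq:rep} and \eqref{eq:lin}, the last
term of \eqref{eq:rep} being $x^{3/2}$ times a function bounded in
$C^1([0,\frac12])$.
\end{proof}

Every solution of \eqref{eq:P} satisfies \eqref{eq:near}. For $K=0$ this is
\eqref{eq:attip}. For $K>0$ we have $U^{-m}\asymp x^{-m/2}$ on $(0,1)$. Then
\eqref{eq:low} and \eqref{eq:lin} give $Q-K\rho\asymp x^{2-m/2}$, and we use
\eqref{eq:Q} and $2-m/2<3/2$.

\subsection{Existence}

For large integers $j$, let
\[
F_j(s)=\max(s,1/j)^{-m}-1,\qquad \rho_j(x)=\sqrt j\,\rho(x/j),\qquad
g_j(x,z)=j\,g(x/j,z/j).
\]

\begin{lemma}[Approximate solutions]
There is a continuous function $U_j$, vanishing outside $(0,j)$, such that
\[
U_j(x)=K\rho_j(x)+\int_0^jg_j(x,z)F_j(U_j(z))\,dz .
\]
It satisfies $\A U_j=F_j(U_j)$ in $(0,j)$ and $U_j=K\sqrt x+o(\sqrt x)$.
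\end{lemma}

\begin{proof}
The kernel is continuous, and $F_j$ is bounded and Lipschitz. The right hand
side therefore defines a continuous map of $C([0,j])$ with relatively compact
range, and Schauder's theorem gives a fixed point. The other assertions follow
from Proposition \ref{prop:g} by scaling.
\end{proof}

At this stage $U_j$ is not known to be positive.

\begin{lemma}[Uniform estimate]\label{lem:unif}
We have $\int_0^jJ(U_j-1)\,dx\le C$, with $C$ independent of $j$.
\end{lemma}

\begin{proof}
Fix $\eta$, smooth and positive in $(0,\infty)$, with $\eta\le1$,
$\eta=\sqrt{x_+}$ for $x\le\frac14$, and $\eta=1$ for $x\ge1$. Then
$|\A\eta|\le C(1+x)^{-2}$ in $(0,\infty)$. For $j>2a$, put
\[
Y(x)=\eta(x/a)+\eta((j-x)/a)-1,\qquad \bar f=\A Y\ \text{ in }(0,j).
\]
This function vanishes outside $(0,j)$. Fix $a$, independently of $j$, so large
that $|\bar f|\le\frac14$. The integrals $\int_0^j\bar f^2$ and
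$\int_{\{0<Y<1\}}Y^{1-m}$ are bounded independently of $j$, the second because
$m<3$.

Let $\psi=F_j(U_j)-\bar f$, $\kappa=K-a^{-1/2}$ and $S=\int_0^j\rho_j\psi$.
Proposition \ref{prop:rep}, rescaled to $(0,j)$, gives
$U_j-Y=\kappa\rho_j+\int_0^j g_j(\cdot,z)\psi(z)\,dz$. By \eqref{eq:rank},
\begin{equation}\label{eq:mono}
\int_0^j(U_j-Y)\big(\bar f-F_j(U_j)\big)=-\kappa S-\frac2\pi S^2\le\frac\pi8\kappa^2 .
\end{equation}
It remains to bound $e=(s-Y)(\bar f-F_j(s))$ from below, for $s\in\R$. Note that
$F_j(s)$ has the sign of $1-s$, and that $|F_j(s)|\ge\frac12\min(|s-1|,1)$.
Where $Y=1$, this gives
\[
e\ge\tfrac12J(s-1)-|s-1||\bar f|\ge\tfrac14J(s-1)-\bar f^{\,2}.
\]
Where $0<Y<1$, we have $e\ge\frac14|s-1|$ if $s\ge2$ or $s\le-1$. If $-1<s<2$,
then $(s-Y)\bar f\ge-\frac12$. Moreover, $(s-Y)F_j(s)$ is positive only for
$Y<s<1$, and it is then at most $s^{1-m}\le Y^{1-m}$. In all these cases
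\[
e\ge\tfrac14J(s-1)-2Y^{1-m}.
\]
Inserting the two bounds in \eqref{eq:mono} proves the lemma.
\end{proof}

By Lemma \ref{lem:unif}, Lemma \ref{lem:loc} applies to $U_j$ with $\sigma=1/j$,
$\ell=j$, and $M$ independent of $j$. A subsequence thus converges, locally
uniformly and in the norm $\|\cdot\|_*$, to a bounded continuous function $U$.
By \eqref{eq:inside}, $U>0$ in $(0,\infty)$ and the equation passes to the
limit. By \eqref{eq:attip}, $|U-K\sqrt x|\le Cx^\beta$ near $0$. Hence $U$
solves \eqref{eq:P}. Finally, $U$ is uniformly continuous and $J(U-1)$ is
integrable on $(0,\infty)$, so $U(x)\to1$ as $x\to+\infty$.

\subsection{Uniqueness}

Let $v$ be the difference of two solutions with the same $K$. Since
$s\mapsto s^{-m}$ is decreasing, $v\A v\le0$ in $(0,\infty)$, with equality only
where $v=0$. By \eqref{eq:attip} and $\beta>\frac12$, we have
$v\in H^1_{loc}(\R)$, and
\[
D(R)=\int_0^R|v\,\A v|\,dx
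\]
is finite. By \eqref{eq:inside}, $|\A v|\le C|v|$ on $[1,\infty)$. Hence
$|\A v|^2\le C|v\A v|$ there, and $D(R)\le CR$ for $R\ge1$. On $(-\infty,-1]$ we
have $|\A v|\le Cx^{-2}$. Lemma \ref{lem:skew} with $\theta=0$ gives
\[
D(R)\le CR^{-1}+CR^{-1/4}D(2R)^{1/4}.
\]
A first use of this inequality shows that $D$ is bounded. A second shows that
$D(R)\to0$ as $R\to\infty$. Therefore $v=0$.

\subsection{Behavior at infinity}

Let $\vartheta$ be smooth, with $\vartheta=0$ for $x\le1$ and $\vartheta=1$ for
$x\ge2$, and put $w=\vartheta(U-1)$. As $x\to+\infty$,
\[
\A\vartheta=-\frac1{\pi x^2}+O(x^{-3}),\qquad \A\big((1-\vartheta)U\big)=O(x^{-3}).
\]
Also, $\A w$ is locally bounded and is $O(x^{-2})$ at $-\infty$. Since $U\to1$,
we can write
\[
(\A+m)w=bw+r\quad\text{in }\R,\qquad
b=\mathbf 1_{(X,\infty)}\frac{U^{-m}-1+m(U-1)}{U-1}.
\]
Here $b\to0$ at infinity, $\|b\|_\infty$ is small for large $X$,
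$|r|\le C_X(1+|x|)^{-2}$, and $x^2r(x)\to1/\pi$ as $x\to+\infty$.

The symbol $(m+i\xi|\xi|)^{-1}$ is integrable, and its third derivative is a
finite measure. Its kernel $\Sigma$ therefore satisfies
$|\Sigma|\le C(1+|x|)^{-3}$ and $\int\Sigma=1/m$. Since $\A$ maps $W^{3,1}$
continuously into $L^1$, the equation may be tested against
$\Sigma(-\cdot)*\varphi$ for $\varphi\in C_c^\infty$. This gives
$w=\Sigma*(bw+r)$.

For large $X$, the map $w\mapsto\Sigma*(bw)$ is a contraction both in $L^\infty$
and for the norm $\sup(1+|x|)^2|w|$. Hence $w=O(x^{-2})$, and
$x^2(bw+r)\to1/\pi$. In the integral $\int\Sigma(y)(bw+r)(x-y)\,dy$, the set
$|y|>x/2$ contributes $O(x^{-3})$. Dominated convergence on the remaining set
gives $x^2w(x)\to1/(m\pi)$. This is \eqref{eq:far}, and Theorem \ref{thm:1} is
proved. \qed

\section{The large toughness limit: Proof of Theorem \ref{thm:2}}\label{sec:two}

In this section $n=3$, $K$ is large, and constants do not depend on $K$.

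\subsection{Rescaling}

Put
\[
\eps=L^{-2},\qquad\delta=\eps^{4/5},\qquad W(x)=L^{-2}U_K(Lx),\qquad
f=\eps^2W^{-2}.
\]
Then $\A W=f-1$ in $(0,\infty)$, and $W\sim\frac12\sqrt x$ at the tip. We compare
$W$ with Weertman's crack
\[
W_0(x)=\tfrac12\,x_+^{1/2}(1-x)_+^{3/2}.
\]
This is the boundary value of the imaginary part of
\[
\Phi_0(\zeta)=\tfrac12\big(\zeta^2-\tfrac32\zeta+\tfrac38-\zeta^{1/2}(\zeta-1)^{3/2}\big),
\]
which is holomorphic in the upper half-plane and $O(1/\zeta)$ at infinity. Hence
$\Lambda W_0=-\operatorname{Re}\Phi_0'$, and
\[
\A W_0=\mu-1\ \text{ in }(0,\infty),\qquad
\mu(x)=\frac{8x^2-4x-1}{8x^{3/2}\sqrt{x-1}}\,\mathbf 1_{(1,\infty)}(x).
\]
For $x>1$ we have $\mu\asymp\sqrt{x/(x-1)}$, and $\mu=1+O(x^{-3})$ at infinity.
The expected opening of the tail is obtained by setting $f=\mu$. It is
\[
T(x)=\eps\mu(x)^{-1/2}=\eps\sqrt{8/3}\,(x-1)^{1/4}\omega(x)
\asymp\eps\min(x-1,1)^{1/4},\qquad x>1 .
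\]
We write $v=W-W_0$, and $s=W/T$ on $(1,\infty)$.

\subsection{Uniform estimates}

\begin{proposition}\label{prop:E}
There are constants $b,C\ge1$ such that
\begin{gather}
0\le v(x)\le C\sqrt x\,\big(\eps(1-x)^{1/4}+\delta^2(1-x)^{-1/2}\big),
\qquad0<x<1,\label{eq:head}\\
\int_1^\infty\mu\,(W-2T)_++\int_{1+b\delta}^\infty\mu T\,J(s-1)\le C\delta^2 .
\label{eq:tail}
\end{gather}
\end{proposition}

\begin{proof}
Let $\lambda=b\delta$, where $b\ge1$ will be fixed at the end, and take $K$ so
large that $\lambda<\frac14$. Below, $C$ is independent of $b$, while $C_b$ may
depend on it. Since $\eps=\delta^{5/4}$,
\begin{equation}\label{eq:scales}
\eps\lambda^{-5/4}=b^{-5/4},\qquad
\eps\lambda^{3/4}+\eps^2\lambda^{-1/2}+\eps^3\lambda^{-7/4}\le C_b\delta^2 .
\end{equation}

\emph{Step 1: the energy identity.} Let $d(x)=|x-1|+\lambda$. We cut off $T$
near $x=1$ and add a bump of width of order $\lambda$. This gives a smooth
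$\phi\ge0$ with
\begin{gather*}
\phi=0\ \text{ for }x\le1-2\lambda,\qquad\phi=T\ \text{ for }x\ge1+\lambda,\\
\phi\asymp\eps\lambda^{1/4}\ \text{ for }|x-1|\le\lambda,\qquad
|\phi^{(i)}|\le C\eps d^{1/4-i}\quad(0\le i\le3).
\end{gather*}
Split the singular integral $H\phi''(x)$ at distance $d(x)/2$ from $x$. Use the
bound on $\phi'''$ in the inner part, and integrate by parts twice in the outer
part. This gives
\begin{equation}\label{eq:Aphi}
|\A\phi|\le C\eps d^{-7/4}\ \text{ in }\R,\qquad\text{hence}\qquad
|\A\phi|\le Cb^{-5/4}\mu\ \text{ in }(1,\infty).
\end{equation}
By \eqref{eq:attip}, $v-\phi\in H^1_{loc}(\R)$. This function is bounded, and
$\A(v-\phi)=O(|x|^{-7/4})$ at infinity by \eqref{eq:far}. We apply Lemma
\ref{lem:skew} with $\theta=0$ and let $R\to\infty$, for fixed $K$. We obtain
\[
\int_0^\infty(v-\phi)(f-\mu-\A\phi)\,dx=0 .
\]
Define the finite quantity
\[
E=\int_0^{1+\lambda}\big((W_0+\phi)f+W\mu\big)
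+\int_{1+\lambda}^\infty\mu T\,\Psi(s),\qquad\Psi(s)=(s-1)(1-s^{-2}).
\]
We have $W_0\mu=0$, and $f=\mu s^{-2}$ in $(1,\infty)$. The identity thus reads
\begin{equation}\label{eq:E}
E=\int_0^{1+\lambda}(Wf+\phi\mu)-\int_0^\infty(v-\phi)\,\A\phi .
\end{equation}
Since $\Psi(s)\ge\frac12J(s-1)\ge\frac12(s-2)_+$, we also have
\begin{equation}\label{eq:excess}
\int_1^\infty\mu\,(W-2T)_+\le2E,\qquad
\int_{1+\lambda}^\infty\mu TJ(s-1)\le2E .
\end{equation}

\emph{Step 2: a pointwise bound in the head.} In $(0,1)$ we have $\A v=f$ and
$v=o(\sqrt x)$. By Proposition \ref{prop:rep},
\[
v(x)=\int_0^1g(x,z)f(z)\,dz+\int_1^\infty k(x,y)W(y)\,dy\ \ge0 .
\]
The minimum in \eqref{eq:up} is at most $(1-z)/(1-x)$. Together with
\eqref{eq:g}, this gives
\[
g(x,z)\le C\sqrt{\frac x{1-x}}\;W_0(z),\qquad
k(x,y)\le C\sqrt{\frac x{1-x}}\;\mu(y).
\]
Furthermore,
\[
\int_1^\infty k(x,y)T(y)\,dy\le C\eps\rho(x)\int_0^\infty\frac{t^{-1/4}\,dt}{t+1-x}
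\le C\eps\sqrt x\,(1-x)^{1/4}.
\]
Using $W\le2T+(W-2T)_+$ and \eqref{eq:excess}, we conclude that
\begin{equation}\label{eq:headE}
0\le v(x)\le C\sqrt x\,\big(\eps(1-x)^{1/4}+E(1-x)^{-1/2}\big).
\end{equation}

\emph{Step 3: closing the estimate.} We have
$Wf=\eps\sqrt f\le\frac14(W_0+\phi)f+\eps^2/(W_0+\phi)$. Bounding $W_0+\phi$
from below by $W_0$ for $x<1-\lambda$, and by $\phi$ for $|x-1|\le\lambda$, we
get
\[
\int_0^{1+\lambda}(Wf+\phi\mu)\le\tfrac14E+C\eps^2\lambda^{-1/2}+C\eps\lambda^{3/4}.
\]
Next we use \eqref{eq:Aphi}, with \eqref{eq:headE} on $(0,1)$ and with $v=W$ on
$(1,1+\lambda)$:
\[
\int_0^{1+\lambda}(|v|+\phi)|\A\phi|\le Cb^{-5/4}E+C\eps^2\lambda^{-1/2}.
\]
On $(1+\lambda,\infty)$, the ratio $\nu=|\A\phi|/\mu$ is at most $\frac18$ if
$b$ is large. Then
$|s-1|\nu\le\frac18J(s-1)+2\nu^2\le\frac14\Psi(s)+2\nu^2$. Since
$T/\mu\le C\eps d^{3/4}$,
\[
\int_{1+\lambda}^\infty|W-T||\A\phi|\le\tfrac14E+2\int_{1+\lambda}^\infty\frac T\mu|\A\phi|^2
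\le\tfrac14E+C\eps^3\lambda^{-7/4}.
\]
By \eqref{eq:scales} and \eqref{eq:E}, we arrive at
$E\le(\frac12+Cb^{-5/4})E+C_b\delta^2$. Fixing $b$ large gives $E\le C\delta^2$.
The proposition follows from \eqref{eq:excess} and \eqref{eq:headE}.
\end{proof}

We now pass to the variable of the neck, $x=1+\delta\xi$. Let $N_\eps$, $V_\eps$
and $T_\eps$ be the functions $\delta^{-3/2}W$, $\delta^{-3/2}v$ and
$\delta^{-3/2}T$ in this variable. Then
\begin{equation}\label{eq:Neps}
\A N_\eps=N_\eps^{-2}-\delta^{1/2}\quad(\xi>-1/\delta),\qquad
\A V_\eps=N_\eps^{-2}-T_\eps^{-2}\quad(\xi>0).
\end{equation}
Set $t(\xi)=\min(1+|\xi|,1/\delta)^{1/4}$. For $\xi>0$,
\[
T_\eps(\xi)=\sqrt{8/3}\;\xi^{1/4}\omega(1+\delta\xi)\le Ct(\xi),\qquad
|T_\eps'|\le CT_\eps/\xi,
\]
and $T_\eps\asymp t$ for $\xi\ge1$. Proposition \ref{prop:E} gives
\begin{equation}\label{eq:V}
0\le V_\eps\le Ct+e,\qquad\int_\R e\,t^{-2}\,d\xi\le C,\qquad
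\int_b^\infty t^{-1}J(s-1)\,d\xi\le C .
\end{equation}
Here $e=(N_\eps-2T_\eps)_+$ for $\xi>0$, $e=C|\xi|^{-1/2}$ on $(-1,0)$, and
$e=0$ elsewhere.

\begin{lemma}[Estimates outside the neck]\label{lem:out}
There is a constant $R_0$ such that
\begin{align*}
N_\eps(\xi)&=\tfrac12|\xi|^{3/2}\,\omega(1+\delta\xi)\big(1+O(|\xi|^{-5/4})\big)
&&\text{for }-1/\delta<\xi\le-1,\\
N_\eps(\xi)&=\sqrt{8/3}\;\xi^{1/4}\,\omega(1+\delta\xi)\big(1+O(t(\xi)^{-1/8})\big)
&&\text{for }\xi\ge R_0 .
\end{align*}
\end{lemma}

\begin{proof}
The first line is \eqref{eq:head}. For the second, fix $\xi_0\ge R_0$ and put
$t_0=t(\xi_0)$ and $r=t_0^{3/2}$. If $R_0\ge2b$ is large, then $r\le\xi_0/4$.
Consider
\[
Z(y)=t_0^{-1}V_\eps(\xi_0+ry).
\]
Since $t(\xi_0+ry)\le t_0(1+|y|)^{1/4}$, \eqref{eq:V} gives
$\|Z\|_*\le C+Ct_0/r\le C$. By \eqref{eq:Neps},
$\A Z\ge-t_0^2T_\eps^{-2}\ge-C$ in $(-2,2)$. By Lemma \ref{lem:int}, $Z$ is
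bounded in $C^{1/2}([-1,1])$. So is $s=t_0Z/T_\eps$, as a function of $y$.

Let $a=|s-1|$ at $y=0$. Then $a\le C$, and $|s-1|\ge a/2$ for $|y|\le ca^2$. The
last bound in \eqref{eq:V} gives
\[
a^4\le C\int_{-1}^1J(s-1)\,dy\le Ct_0/r=Ct_0^{-1/2}.\qedhere
\]
\end{proof}

\subsection{The neck}

\emph{Existence.} We have $0\le N_\eps-V_\eps\le\frac12|\xi|^{3/2}$, and
$\int V_\eps(1+|\xi|)^{-2}\le C$ by \eqref{eq:V}. Thus $\|N_\eps\|_*$ is bounded,
and the contribution of $|\xi|>R$ to this norm tends to zero uniformly as
$R\to\infty$. By \eqref{eq:Neps} and Lemma \ref{lem:int}, on each bounded
interval the functions $N_\eps$ are equicontinuous and lie between two positive
constants.

Every sequence $\eps\to0$ therefore has a subsequence along which
$N_\eps\to N>0$, locally uniformly and in the norm $\|\cdot\|_*$. Passing to the
limit in \eqref{eq:Neps} and in Lemma \ref{lem:out} shows that $N$ solves
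\eqref{eq:neck}.

\medskip
\emph{Uniqueness.} Let $w$ be the difference of two solutions of
\eqref{eq:neck}. It is smooth, $|w|\le C(1+|\xi|)^{1/4}$, and $w\A w\le0$, with
equality only where $w=0$. Both solutions exceed $c(1+|\xi|)^{1/4}$, so
\[
|\A w|\le C(1+|\xi|)^{-3/4}|w| .
\]
Put $D(R)=\int_{-R}^R|w\A w|$. For $R\ge1$ we have $D(R)\le CR^{3/4}$ and
\[
\|\A w\|^2_{L^2(R<|\xi|<2R)}\le CR^{-3/4}D(2R).
\]
Lemma \ref{lem:skew} with $\theta=\frac14$ gives
\[
D(R)\le CR^{-1/2}+CR^{-1/16}D(2R)^{1/4}.
\]
Using this inequality twice, we find $D(R)\le CR^{1/8}$ and then
$D(R)\le CR^{-1/32}$. Hence $w=0$. This proves part (i), and shows that the whole
family $N_\eps$ converges to $N$.

\medskip
\emph{Uniform convergence.} We have $U_K(x)=L^{-2/5}N_\eps(\xi)$ with
$\xi=L^{3/5}(x-L)$. The quotient in \eqref{eq:composite} is therefore
\[
\frac{N_\eps(\xi)}{\omega(1+\delta\xi)\,N(\xi)} .
\]
For fixed $R$, it tends to $1$ uniformly on $[-R,R]$. For large $R$, Lemma
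\ref{lem:out} and its limit as $\eps\to0$ show that it equals
$1+O(R^{-1/32}+\delta^{1/32})$ on the rest of $(-1/\delta,\infty)$. Letting
$K\to\infty$ and then $R\to\infty$ proves part (ii). \qed

\appendix
\section{Some technical results}

\subsection{Proof of Lemma \ref{lem:int}}

(a) Replacing $v$ by $v\mathbf 1_{(-3,3)}$ changes $\A v$ in $(-2,2)$ by a smooth
function whose derivatives are controlled by $\|v\|_*$. We may thus assume that
$v\in L^1(\R)$, so that $\A v\in H^{-3}(\R)$. For a cut-off function $\psi$,
\[
v''=-H(\psi\A v)-H\big((1-\psi)\A v\big).
\]
The first term is in $H^k$. The second is smooth in the interior of
$\{\psi=1\}$, with bounds controlled by $\|v\|_*$. This proves (a), with the
corresponding estimate, on $(-2,2)$ or on any subinterval.

(b) Let $I=(-\frac32,\frac32)$. Testing the equation against a non-negative
function equal to $1$ on $I$ gives $\|f\|_{L^1(I)}\le CM$. The function
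$\mathcal E(x)=-\frac1\pi x\ln|x|$ satisfies $\A\mathcal E=\delta_0$ and is
locally $C^\gamma$. Hence $v_1=\mathcal E*(f\mathbf 1_I)$ satisfies
$\|v_1\|_*+\|v_1\|_{C^\gamma([-1,1])}\le C_\gamma M$. Since $\A(v-v_1)=0$ in
$I$, part (a) controls $v-v_1$.

(c) Let $a=\max(v(0),\sigma)$ and choose $\gamma\in(1/m,1)$. By (b),
$\int_{-1}^1(a+C|x|^\gamma)^{-m}dx\le C$. This integral tends to infinity as
$a\to0$, which bounds $a$ from below. \qed

\subsection{Proof of Lemma \ref{lem:skew}}

Let $q=\Lambda v\in L^2_{loc}(\R)$, so that $q'=\A v$. We first note that
\begin{equation}\label{eq:ibp}
\int_\Omega\chi_Rv\,\A v=-\int_\R\chi_Rv'q-\int_\R\chi_R'vq .
\end{equation}
When $\Omega=(0,\infty)$, there is no boundary term because $v(r)=o(\sqrt r)$
and $\liminf_{r\to0}\sqrt r\,|q(r)|=0$.

For $\zeta=x+iy$ with $y>0$, set
\[
\Theta(\zeta)=\frac1\pi\int_\R\frac{v(t)}{(t-\zeta)^2}\,dt .
\]
This function is holomorphic and tends to $-q+iv'$ in $L^2_{loc}$ as $y\to0$. It
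satisfies $|\Theta|\le CR^\theta/y$ for $|\zeta|\le3R$. The function
\[
\widetilde\chi(\zeta)=\big(\chi(x)+iy\chi'(x)-\tfrac12y^2\chi''(x)\big)\chi(y)
\]
extends $\chi$ and satisfies $|\bar\pa\widetilde\chi|\le Cy^2$. Stokes' formula
for $\widetilde\chi(\zeta/R)\Theta(\zeta)^2d\zeta$ gives
\[
\Big|\int_\R\chi_R(-q+iv')^2dx\Big|\le
C\iint_{|\zeta|\le3R}\frac{y^2}{R^3}\,\frac{R^{2\theta}}{y^2}\,dx\,dy\le CR^{2\theta-1}.
\]
Taking the imaginary part bounds the first term in \eqref{eq:ibp}.

For the second term, split $v$ at $|t|=4R$. The inner part has $L^2$ norm at most
$CR^{\theta+1/2}$, and so has its Hilbert transform. The outer part contributes
$O(R^{\theta-1})$ to $q$ on $(-2R,2R)$. Hence $q$ has a primitive whose norm in
$L^2(-2R,2R)$ is at most $CR^{\theta+1/2}$. Interpolation on the two intervals of
$\{R<|x|<2R\}$ gives, with $L^2$ norms taken on this set,
\[
\|q\|\le CR^{\frac\theta2+\frac14}\|q'\|^{1/2}+CR^{\theta-\frac12}.
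\]
Since $|\int\chi_R'vq|\le CR^{\theta-1/2}\|q\|$, the lemma follows. \qed

\begin{thebibliography}{99}

\bibitem{BGR} R.~M. Blumenthal, R.~K. Getoor and D.~B. Ray, \emph{On the
distribution of first hits for the symmetric stable processes}, Trans. Amer.
Math. Soc. 99 (1961), 540--554.

\bibitem{BB} H.~Brezis and F.~E. Browder, \emph{Nonlinear integral equations and
systems of Hammerstein type}, Adv. Math. 18 (1975), 115--147.

\bibitem{Bu} C.~Bucur, \emph{Some observations on the Green function for the ball
in the fractional Laplace framework}, Commun. Pure Appl. Anal. 15 (2016),
657--699.

\bibitem{DLST} N.~De Nitti, S.~Lisini, A.~Segatti and R.~Taranets,
\emph{Existence and finite speed of propagation of solutions for a
multi-dimensional fractional thin-film equation}, arXiv:2404.03633.

\bibitem{DV} M.~G. Delgadino and M.~Vaughan, \emph{Continuous symmetrizations and
uniqueness of solutions to nonlocal equations}, arXiv:2310.13221.

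\bibitem{FB} R.~Ferreira and F.~Bernis, \emph{Source-type solutions to thin-film
equations in higher dimensions}, European J. Appl. Math. 8 (1997), 507--524.

\bibitem{IM11} C.~Imbert and A.~Mellet, \emph{Existence of solutions for a higher
order non-local equation appearing in crack dynamics}, Nonlinearity 24 (2011),
3487--3514.

\bibitem{IM15} C.~Imbert and A.~Mellet, \emph{Self-similar solutions for a
fractional thin film equation governing hydraulic fractures}, Comm. Math. Phys.
340 (2015), 1187--1229; arXiv:1403.7491.

\bibitem{L} J.~R. Lister, \emph{Buoyancy-driven fluid fracture: the effects of
material toughness and of low-viscosity precursors}, J. Fluid Mech. 210 (1990),
263--280.

\bibitem{LK} J.~R. Lister and R.~C. Kerr, \emph{Fluid-mechanical models of crack
propagation and their application to magma transport in dykes}, J. Geophys. Res.
96 (1991), 10049--10077.

\bibitem{Rice} J.~R. Rice, \emph{A path independent integral and the approximate
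analysis of strain concentration by notches and cracks}, J. Appl. Mech. 35
(1968), 379--386.

\bibitem{RTBK} E.~Rivalta, B.~Taisne, A.~P. Bunger and R.~F. Katz, \emph{A review
of mechanical models of dike propagation: schools of thought, results and future
directions}, Tectonophysics 638 (2015), 1--42.

\bibitem{RL} S.~M. Roper and J.~R. Lister, \emph{Buoyancy-driven crack
propagation: the limit of large fracture toughness}, J. Fluid Mech. 580 (2007),
359--380.

\bibitem{RS} X.~Ros-Oton and J.~Serra, \emph{The Pohozaev identity for the
fractional Laplacian}, Arch. Ration. Mech. Anal. 213 (2014), 587--628.

\bibitem{ST} A.~Segatti and R.~Taranets, \emph{On $\alpha$-entropy solutions of a
nonlocal thin film equation: existence and finite speed of propagation},
arXiv:2601.19808.

\bibitem{SV} A.~Segatti and J.~L. V\'azquez, \emph{On a fractional thin film
equation}, Adv. Nonlinear Anal. 9 (2020), 1516--1558.

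\bibitem{SST} D.~A. Spence, P.~W. Sharp and D.~L. Turcotte,
\emph{Buoyancy-driven crack propagation: a mechanism for magma migration},
J. Fluid Mech. 174 (1987), 135--153.

\bibitem{W} J.~Weertman, \emph{Theory of water-filled crevasses in glaciers
applied to vertical magma transport beneath oceanic ridges}, J. Geophys. Res. 76
(1971), 1171--1183.

\end{thebibliography}
\end{document}
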